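\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wdim}{\operatorname{Widim}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\umdim}{\overline{\operatorname{mdim}}_{\mathrm M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Lowering mean dimension without markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every action of a countably infinite amenable group on a compact metrizable space $X$ has, for each $0<t\le \mdim X$, a factor of mean dimension exactly $t$ and of zero relative mean dimension. The factor map is bijective on invariant measures, and it can be made one-to-one almost everywhere with respect to any given Borel probability measure. Neither freeness nor the marker property is assumed. In particular, two conjectures of Shi are true.
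\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $G$ is a countably infinite amenable group, and a dynamical system $(X,G)$ is an action of $G$ by homeomorphisms on a nonempty compact metrizable space $X$. Its mean dimension $\mdim(X,G)$, defined by Gromov \cite{G} and developed by Lindenstrauss and Weiss \cite{LW}, is the number of real parameters that an orbit carries per group element. A factor map $\pi$ has a relative mean dimension $\mdim(\pi,G)$, which measures its fibres in the same way.

Shub and Weiss \cite{SW} asked whether topological entropy can always be lowered by passing to a nontrivial factor. Lindenstrauss \cite{L95} showed that finite-dimensional $\Z$-actions have factors of all intermediate entropies, and that infinite-dimensional ones need not. He later constructed small entropy factors for systems of zero mean dimension which extend an aperiodic minimal system \cite{L99}. What that construction needs is the \emph{marker property}: for each $N$, some open set is disjoint from its first $N$ translates and meets every orbit. This property rules out every system with a periodic point, such as the shift on $[0,1]^\Z$, and it also fails for some aperiodic systems \cite{TTY,Shi21}. For positive mean dimension, Shi obtained the following counterpart of Lindenstrauss's result.

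\begin{thm}[\cite{Shi24}, Theorem 1.2]\label{thm:shi}
Suppose that a $\Z$-action on $X$ has the marker property and positive mean dimension. Given $\delta>0$ and distinct $z,z'\in X$, some factor map $\pi:X\to Y$ satisfies $\pi(z)\ne\pi(z')$, $\mdim(Y,\Z)<\delta$ and $\mdim(\pi,\Z)=0$.
\end{thm}

Shi remarks that his method extends to $\Z^d$, and conjectures that the marker property is unnecessary \cite[Conjecture 6.1]{Shi24}. We prove this conjecture for all amenable groups, and we strengthen its conclusion. The mean dimension of the factor can be prescribed exactly, the separation of two points can be replaced by injectivity almost everywhere, and the invariant measures can all be kept apart.

Call a factor map $\pi:X\to Y$ \emph{faithful} if $\pi_*$ is injective on $G$-invariant Borel probability measures. By amenability $\pi_*$ is always surjective on these measures, so a faithful map identifies the two simplices of invariant measures. We also write
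$$
\Inj(\pi)=\{x\in X:\pi^{-1}(\pi(x))=\{x\}\}.
$$
This is an invariant $G_\delta$ set, and $\pi$ is \emph{almost one-to-one} if it is dense. Here is our main result.

\begin{thm}\label{thm:main}
Let $(X,G)$ be a dynamical system with $0<\mdim(X,G)\le\infty$, and let $\mu$ be a Borel probability measure on $X$, not necessarily invariant. For every $0<t\le\mdim(X,G)$ there is a factor map $\pi_t:X\to Y_t$ such that
\begin{enumerate}
\item $\mdim(Y_t,G)=t$ and $\mdim(\pi_t,G)=0$;
\item $\mu(\Inj(\pi_t))=1$;
\item $\pi_t$ is faithful.
\end{enumerate}
Moreover, these factors can be chosen nested: for $s<t$ the map $\pi_s$ is the composition of $\pi_t$ with a factor map $Y_t\to Y_s$ of zero relative mean dimension.
\end{thm}

We deduce it from the next theorem, which applies to every system and bounds the upper metric mean dimension of the factor.

\begin{thm}\label{thm:small}
Let $(X,G)$ be a dynamical system, $\mu$ a Borel probability measure on $X$, and $\delta>0$. There are a faithful factor map $\pi:X\to Y$ and a compatible metric $\rho$ on $Y$ such that
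$$
\mu(\Inj(\pi))=1,\qquad \mdim(Y,G)\le\umdim(Y,G,\rho)<\delta,\qquad \mdim(\pi,G)=0.
$$
\end{thm}

\begin{cor}\label{cor:main}
Let $(X,G)$ be a dynamical system.
\begin{enumerate}
\item For every $\delta>0$ and every countable set $C\subset X$ there is an almost one-to-one factor map $\pi:X\to Y$ with $C\subset\Inj(\pi)$, $\mdim(Y,G)<\delta$ and $\mdim(\pi,G)=0$.
\item The mean dimensions of the factors of $(X,G)$ form an interval containing $0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), enlarge $C$ to a countable dense set and apply Theorem \ref{thm:small} to a measure having an atom at each of its points. For (2), apply Theorem \ref{thm:main} to each factor of positive mean dimension. The value $0$ is taken by the one-point factor.
\end{proof}

The case $G=\Z$, $C=\{z,z'\}$ of (1) gives \cite[Conjecture 6.1]{Shi24}.

These results also bear on the Hurewicz-type inequality
\begin{equation}\label{eq:hur}
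\mdim(X,G)\le\mdim(Y,G)+\mdim(\pi,G)
\end{equation}
for a factor map $\pi:X\to Y$. For $G=\Z$, Tsukamoto \cite{T} showed that \eqref{eq:hur} holds when $Y$ has zero mean dimension, and he found the first counterexample in general. Theorem \ref{thm:shi} gives a counterexample below each marker system of positive mean dimension. By Theorem \ref{thm:main}, \emph{every} system of positive mean dimension has a factor violating \eqref{eq:hur}, which proves \cite[Conjecture 6.2]{Shi24}. Huo, Ouyang, Shi and Tsukamoto \cite{HOST} have recently proved that \eqref{eq:hur} becomes true for $\Z$-actions once its last term is replaced by conditional metric mean dimension. We return to this in Section \ref{sec:remark}.

The proof in \cite{Shi24} cuts orbits into tiles by means of markers, and applies a lemma of Gromov on widths of fibres. We use neither. We observe that faithfulness alone forces zero relative mean dimension. To obtain faithfulness we show that a suitable average of any continuous function is uniformly close to a function generating a factor of small mean dimension. From \cite{Shi24} we keep the scheme of assembling countably many small factors. Other borrowed ideas are credited where they appear.

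\subsection*{Organization of the paper}
Section \ref{sec:pre} fixes definitions and proves two general lemmas. Section \ref{sec:avg} contains the approximation of averages. Section \ref{sec:fibres} treats the fibres of faithful maps. Theorems \ref{thm:small} and \ref{thm:main} are proved in Section \ref{sec:lowering}. Section \ref{sec:remark} discusses sharpness and open problems.

\section{Preliminary}\label{sec:pre}

Fix a F\o lner sequence $(F_n)$ in $G$, so that $|KF_n\setminus F_n|=o(|F_n|)$ for each finite $K\subset G$. The identity of $G$ is $e$. Spaces $\R^r$ and $(\R^r)^F$ carry the maximum norm, and functions the supremum norm, unless we write $\norm{\cdot}_2$.

\subsection{Mean dimension}
Let $d$ be a compatible metric on $X$. For finite $F\subset G$ put $d_F(x,x')=\max_{g\in F}d(gx,gx')$. A map is \emph{$(d_F,\epsilon)$-injective} if its fibres have $d_F$-diameter less than $\epsilon$. For closed $A\subset X$, let $\wdim_\epsilon(A,d_F)$ be the least dimension of a finite simplicial complex receiving a continuous $(d_F,\epsilon)$-injective map from $A$. Then
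$$
\mdim(X,G)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\wdim_\epsilon(X,d_{F_n})}{|F_n|}.
$$
The inner limit exists by the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}, and it increases as $\epsilon$ decreases. The result depends neither on $d$ nor on $(F_n)$; see \cite{Coo}. We often omit $G$ from the notation.

For factors $Y,Z$ of $X$, write $Z\preceq Y$ if the map $X\to Z$ factors through $X\to Y$. The \emph{join} $\bigvee_iY_i$ of countably many factors is the image of $X$ in $\prod_iY_i$. Since mean dimension is subadditive for products and monotone for subsystems,
\begin{equation}\label{eq:join}
\mdim(Y\vee Z)\le\mdim(Y)+\mdim(Z).
\end{equation}
The \emph{mesh} of a factor is the supremum of the diameters of its fibres. If $Y_1\preceq Y_2\preceq\cdots$ have join $X$, their meshes tend to $0$ by compactness. The following lemma is standard.

\begin{lem}\label{lem:mesh}
If the meshes of factors $Y_j$ of $X$ tend to $0$, then $\mdim(X)\le\liminf_j\mdim(Y_j)$.
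\end{lem}

\begin{proof}
Let $\pi:X\to Y$ have mesh less than $\epsilon$, and let $d'$ be a compatible metric on $Y$. By compactness there is $\tau>0$ such that $d'(\pi x,\pi x')<\tau$ implies $d(x,x')<\epsilon$. Hence $\wdim_\epsilon(X,d_F)\le\wdim_\tau(Y,d'_F)$ for all $F$, and $\lim_n\wdim_\epsilon(X,d_{F_n})/|F_n|\le\mdim(Y)$. Apply this to $Y_j$ for large $j$, and let $\epsilon\to0$.
\end{proof}

\subsection{Relative mean dimension}
For a factor map $\pi:X\to Y$ we set, as in \cite{T,Shi24},
$$
\mdim(\pi,G)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\sup_{y\in Y}\wdim_\epsilon(\pi^{-1}(y),d_{F_n})}{|F_n|}.
$$
The numerator is a monotone, subadditive, right-invariant function of the finite set, so the Ornstein--Weiss lemma applies again.

\subsection{Metric mean dimension and thin maps}
Let $N(X,d_F,\epsilon)$ be the least number of sets of $d_F$-diameter at most $\epsilon$ that cover $X$. The upper metric mean dimension is
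$$
\umdim(X,G,d)=\limsup_{\epsilon\to0}\frac{1}{\log(1/\epsilon)}\limsup_{n\to\infty}\frac{\log N(X,d_{F_n},\epsilon)}{|F_n|}.
$$
We shall use the Lindenstrauss--Weiss inequality
\begin{equation}\label{eq:LW}
\mdim(X,G)\le\umdim(X,G,d),
\end{equation}
valid for every compatible metric $d$. See \cite[Theorem 4.2]{LW} for $\Z$, and \cite[Theorems 3.1, 5.1 and 6.1]{Li} for amenable groups.

Let $\varphi:X\to\R^r$ be continuous. For $F\subset G$ put $\varphi_F(x)=(\varphi(gx))_{g\in F}$. The map $\varphi_G$ is a factor map onto its image, on which $G$ acts by $(gy)_h=y_{hg}$. We call this image the factor \emph{generated} by $\varphi$. For finite $F$, let $N(\varphi,F,\epsilon)$ be the least number of sets of diameter at most $\epsilon$ that cover $\varphi_F(X)$, and put
$$
S(\varphi,\epsilon)=\limsup_{n\to\infty}\frac{\log N(\varphi,F_n,\epsilon)}{|F_n|}.
$$
We say that $\varphi$ is \emph{$\delta$-thin} if there is $C\ge0$ with $S(\varphi,\epsilon)\le\delta\log(1/\epsilon)+C$ for all $0<\epsilon<1$. Composing with a $1$-Lipschitz map preserves this property.

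\begin{lem}\label{lem:assemble}
Let $\varphi_i:X\to\R^{r_i}$ be $\delta_i$-thin for $i\ge1$, and let $Y$ be the join of the factors they generate. Then $\umdim(Y,G,\rho)\le\sum_i\delta_i$ for some compatible metric $\rho$.
\end{lem}

\begin{proof}
After rescaling we may assume $\diam\varphi_i(X)\le1$. Let $C_i$ be the constant attached to $\varphi_i$, and put $w_i=\exp(-i(1+C_1+\dots+C_i))$. Enumerate $G=\{g_1=e,g_2,\dots\}$, and on $Y\subset\prod_i\varphi_i(X)^G$ define
$$
\rho(y,y')=\sup_{i,l\ge1}\frac{w_i}{l}\norm{y_{i,g_l}-y'_{i,g_l}}.
$$
Given $0<\epsilon<w_1$, let $I$ be the largest index with $w_I>\epsilon$, and let $K=\{g_l:l<1/\epsilon\}$. Two points of $Y$ are within $\rho_F$-distance $\epsilon$ as soon as their coordinates $(i,g)$ with $i\le I$ and $g\in KF$ are within $\epsilon$. Therefore
$$
N(Y,\rho_F,\epsilon)\le\prod_{i\le I}N(\varphi_i,F,\epsilon)\,N(\varphi_i,\{e\},\epsilon)^{|KF\setminus F|}.
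$$
Since $I(C_1+\dots+C_I)\le\log(1/\epsilon)$, we obtain
$$
\limsup_{n\to\infty}\frac{\log N(Y,\rho_{F_n},\epsilon)}{|F_n|}\le\sum_{i\le I}S(\varphi_i,\epsilon)\le\Big(\sum_i\delta_i+\frac1I\Big)\log\frac1\epsilon.
$$
Finally, $I\to\infty$ as $\epsilon\to0$.
\end{proof}

\section{Averaging operators}\label{sec:avg}

An \emph{averaging operator} is an operator on $C(X)$ of the form
$$
Qf(x)=\sum_{a\in G}q(a)f(ax),
$$
where $q$ is a finitely supported probability vector on $G$. It preserves integrals against invariant measures. This section is devoted to the following proposition. It will be important that $Q$ is chosen before $f$.

\begin{prop}\label{prop:avg}
Let $(X,G)$ be a dynamical system and $\delta,\theta>0$. There is an averaging operator $Q$ such that the following hold for every continuous $f:X\to[0,1]$.
\begin{enumerate}
\item There is a $\delta$-thin function $\varphi:X\to\R$ with $\norm{\varphi-Qf}\le\theta$.
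\item For all sufficiently large $n$, all $x\in X$ and all $\beta>0$,
$$
\big|\{g\in F_n: f(gx)=1,\ Qf(gx)\le\beta\}\big|\le2\beta|F_n|.
$$
\end{enumerate}
\end{prop}

For $G=\Z$, the model for (1) is convolution with a summable kernel of narrow spectrum, whose output is band-limited. Such signals play a central role in the embedding theorem of Gutman and Tsukamoto \cite{GT}. For a general group we replace the Fourier transform by the spectral theorem. This gives only $\ell^2$ control, and we recover continuity by truncating a telescoping series, as in the usual proof of Lusin's theorem. Each truncation acts on a small proportion of the orbit.

Choose an integer $m\ge3/\delta$ and a set $\Lambda\subset G$ with $m$ elements. This is the step that requires $G$ to be infinite. Put $K=\Lambda^{-1}\Lambda$ and
$$
p(a)=m^{-2}\big|\{(s,s')\in\Lambda^2:s^{-1}s'=a\}\big|.
$$
Then $p$ is a symmetric probability vector supported on $K$, with $p(e)=1/m$. Let $P$ be the corresponding averaging operator. Choose an even integer $k\ge2$ with $6m2^{-k}\le\theta$, and set
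$$
Q=P^k.
$$
We also let $P$ act on functions $u:G\to\R$ by $Pu(g)=\sum_ap(a)u(ag)$. It is self-adjoint on $\ell^2(G)$. For finite $F\subset G$, let $P_F$ be its compression to $\R^F$: extend by zero, apply $P$, and restrict to $F$.

\begin{lem}\label{lem:spec}
The symmetric matrix $P_F$ has the following properties.
\begin{enumerate}
\item Its eigenvalues lie in $[0,1]$, and at most $2|F|/m$ of them, counted with multiplicity, exceed $1/2$.
\item If $b$ is a polynomial of degree at most $D$ and $K^Dg\subset F$, then $(b(P)f)(gx)=(b(P_F)f_F(x))(g)$ for all $f\in C(X)$ and $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u$ supported in $F$, a change of variable gives
$$
\langle P_Fu,u\rangle=\sum_{g\in G}\Big(\frac1m\sum_{s\in\Lambda}u(s^{-1}g)\Big)^2\in\big[0,\norm{u}_2^2\big].
$$
All diagonal entries of $P_F$ equal $p(e)$, so its trace is $|F|/m$. This proves (1). For (2), expand $P^l$ with $l\le D$ as a sum over paths $g,a_1g,\dots,a_l\cdots a_1g$ with $a_i\in K$. None of these paths leaves $F$.
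\end{proof}

We now construct $\varphi$. Let
$$
h(t)=\max\{t^k-2^{-k},0\},\qquad 0\le t\le1.
$$
This function vanishes on $[0,1/2]$. Put $h_0(t)=t^k$, and choose real polynomials $h_1,h_2,\dots$ by the Weierstrass theorem so that
\begin{equation}\label{eq:poly}
\sup_{[0,1]}|h_j-h|\le2^{-k}4^{-j}\qquad(j\ge0).
\end{equation}
Let $\theta_j=3m2^{-k-j}$ and $c_j(t)=\max\{-\theta_j,\min\{t,\theta_j\}\}$. For a continuous $f:X\to[0,1]$ define
\begin{equation}\label{eq:phi}
\varphi=Qf+\sum_{j\ge0}c_j\circ\big((h_{j+1}-h_j)(P)f\big).
\end{equation}
The series converges uniformly. Thus $\varphi$ is continuous, and
\begin{equation}\label{eq:close}
\norm{\varphi-Qf}\le\sum_{j\ge0}\theta_j=6m2^{-k}\le\theta.
\end{equation}

\begin{lem}\label{lem:sparse}
Let $\tau>0$. For all sufficiently large $n$ there is a linear subspace $V\subset\R^{F_n}$ of dimension at most $2|F_n|/m$ with the following property. For each $x\in X$ there are $v\in V$ and $E\subset F_n$ such that $|E|\le|F_n|/m$ and
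$$
|\varphi(gx)-v(g)|\le\tau\qquad(g\in F_n\setminus E).
$$
\end{lem}

\begin{proof}
Choose $J$ with $3\theta_J\le\tau$, and let $D$ bound the degrees of $h_0,\dots,h_J$. Take $n$ so large that, with $F=F_n$, the set $B=\{g\in F:K^Dg\not\subset F\}$ has at most $|F|/(3m)$ elements. Let $V$ be the range of $h(P_F)$. Its dimension is at most $2|F|/m$ by Lemma \ref{lem:spec} (1).

Fix $x$. Put $u=f_F(x)$, so that $\norm{u}_2^2\le|F|$, and put $v=h(P_F)u$. Define
$$
u_j=(h_{j+1}-h_j)(P_F)u\quad(0\le j<J),\qquad u_J=(h-h_J)(P_F)u.
$$
By \eqref{eq:poly} and the spectral theorem, $\norm{u_j}_2\le2\cdot2^{-k}4^{-j}|F|^{1/2}$ for $0\le j\le J$. Hence $E_j=\{g\in F:|u_j(g)|>\theta_j\}$ satisfies
$$
|E_j|\le\frac{\norm{u_j}_2^2}{\theta_j^2}\le\frac{4\cdot4^{-j}}{9m^2}|F|.
$$
The set $E=B\cup E_0\cup\dots\cup E_J$ therefore has at most
$$
\Big(\frac1{3m}+\frac{16}{27m^2}\Big)|F|\le\frac{|F|}{m}
$$
elements.

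Let $g\in F\setminus E$. By Lemma \ref{lem:spec} (2), for $j<J$ the argument of $c_j$ in \eqref{eq:phi}, evaluated at $gx$, is $u_j(g)$. Since $g\notin E_j$, it is left unchanged by $c_j$. Consequently $Qf(gx)$ and the first $J$ terms of the series add up to $(h_J(P_F)u)(g)=v(g)-u_J(g)$. The other terms contribute at most $2\theta_J$ in absolute value, and $|u_J(g)|\le\theta_J$. So $|\varphi(gx)-v(g)|\le3\theta_J\le\tau$.
\end{proof}

\begin{lem}\label{lem:thin}
The function $\varphi$ is $(3/m)$-thin.
\end{lem}

\begin{proof}
Let $0<\epsilon<1$, and apply Lemma \ref{lem:sparse} with $\tau=\epsilon/4$. For large $n$, each point of $\varphi_{F_n}(X)$ is within $\tau$ of one of the subspaces $V+\R^E$ with $|E|\le|F_n|/m$. There are at most $2^{|F_n|}$ of these, each of dimension at most $3|F_n|/m$. The approximating point has norm at most $L=\norm{\varphi}+1$.

By volume comparison, a ball of radius $L$ in a normed space of dimension $l$ is covered by at most $(1+2L/\tau)^l$ balls of radius $\tau$. Doubling the radii gives a cover of $\varphi_{F_n}(X)$ by sets of diameter at most $4\tau=\epsilon$. Hence
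\[
S(\varphi,\epsilon)\le\log2+\frac3m\log\Big(1+\frac{8L}{\epsilon}\Big)\le\frac3m\log\frac1\epsilon+\log 2+\frac3m\log(1+8L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Part (1) follows from \eqref{eq:close} and Lemma \ref{lem:thin}. For (2), take $n$ so large that $|K^{k/2}F_n|\le2|F_n|$, and let $E$ be the set to be estimated. We have $f(gx)\ge1_E(g)$ for all $g\in G$, so $Qf(gx)\ge P^k1_E(g)$. The function $P^{k/2}1_E$ has sum $|E|$ and is supported in $K^{k/2}F_n$. The Cauchy--Schwarz inequality now gives
\[
\beta|E|\ge\sum_{g\in E}Qf(gx)\ge\langle P^k1_E,1_E\rangle=\norm{P^{k/2}1_E}_2^2\ge\frac{|E|^2}{2|F_n|}.\qedhere
\]
\end{proof}

\section{Width dimension of fibres}\label{sec:fibres}

Uniquely ergodic systems have the small boundary property \cite{SW}, and therefore zero mean dimension \cite[Theorem 5.4]{LW}. In this section we adapt that argument to the fibres of a faithful map.

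\begin{prop}\label{prop:fibre}
Every faithful factor map $\pi:X\to Y$ has $\mdim(\pi,G)=0$.
\end{prop}

The following lemma will be used both here and in Section \ref{sec:lowering}.

\begin{lem}\label{lem:step}
For each $\epsilon>0$ there is an integer $r$ with the following property. For every Borel probability measure $\nu$ on $X$ and every $\eta>0$ there are continuous maps $\psi:X\to[0,1]^r$ and $f:X\to[0,1]$ such that
\begin{enumerate}
\item $\psi(x)=\psi(x')$ implies $d(x,x')<\epsilon$;
\item $\psi(x)\in\{0,1\}^r$ whenever $f(x)<1$;
\item $\int f\,d\nu<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $X$ by open balls of radius $\epsilon/4$ with centres $x_1,\dots,x_r$. Given $\nu$, choose $R\in(\epsilon/4,\epsilon/2)$ such that all the spheres $\{x:d(x,x_i)=R\}$ are $\nu$-null. Write $c(t)=\max\{0,\min\{t,1\}\}$, and for $\tau>0$ put
$$
\psi_i(x)=c\Big(1-\frac{d(x,x_i)-R}{\tau}\Big),\qquad f(x)=\max_ic\Big(2-\frac{|d(x,x_i)-R|}{\tau}\Big).
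$$
We have $\psi_i(x)=1$ exactly when $d(x,x_i)\le R$. Each $x$ satisfies this for some $i$, which gives (1). If $f(x)<1$, then $|d(x,x_i)-R|>\tau$ for all $i$, which gives (2). As $\tau\to0$, the function $f$ tends to $0$ off the spheres, so (3) holds for small $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
Fix $\epsilon>0$ and let $r$ be as in Lemma \ref{lem:step}. For each $n$ choose a fibre $A_n$ of $\pi$ maximizing $\wdim_\epsilon(A_n,d_{F_n})$, and a point $x_n\in A_n$. For $x\in X$ write $\nu_{n,x}=|F_n|^{-1}\sum_{g\in F_n}\delta_{gx}$. After passing to a subsequence of $(F_n)$, which does not change the limit we have to compute, we may assume that $\nu_{n,x_n}$ converges to a measure $\nu$. This measure is invariant. Given $\eta>0$, let $\psi$ and $f$ be provided by Lemma \ref{lem:step}.

We claim that for all large $n$,
\begin{equation}\label{eq:unif}
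\int f\,d\nu_{n,x}<\eta\qquad\text{for every }x\in A_n.
\end{equation}
Otherwise there are $x_n'\in A_n$ such that, along a further subsequence, $\nu_{n,x_n'}$ converges to an invariant measure $\nu'$ with $\int f\,d\nu'\ge\eta$. But $\pi_*\nu_{n,x_n'}=\pi_*\nu_{n,x_n}$, so $\pi_*\nu'=\pi_*\nu$. Faithfulness gives $\nu'=\nu$, contradicting $\int f\,d\nu<\eta$.

By \eqref{eq:unif}, for $x\in A_n$ fewer than $\eta|F_n|$ elements $g\in F_n$ have $f(gx)=1$. So at most $r\eta|F_n|$ coordinates of $\psi_{F_n}(x)$ lie outside $\{0,1\}$. Thus $\psi_{F_n}$ maps $A_n$ into a skeleton of the cube $([0,1]^r)^{F_n}$ of dimension at most $r\eta|F_n|$. This map is $(d_{F_n},\epsilon)$-injective, whence $\wdim_\epsilon(A_n,d_{F_n})\le r\eta|F_n|$ for large $n$. As $r$ does not depend on $\eta$, the proposition follows.
\end{proof}

\section{Lowering mean dimension of amenable group actions}\label{sec:lowering}

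\subsection{Factors of small mean dimension}
Injectivity almost everywhere will come from the next proposition.

\begin{prop}\label{prop:key}
Let $\mu$ be a Borel probability measure on $X$ and $\epsilon,\delta>0$. There are a $\delta$-thin map $\Phi$ on $X$ and an open set $A\subset X$ with $\mu(A)>1-\epsilon$ such that
$$
x\in A,\quad x'\in X,\quad \Phi(x)=\Phi(x')\quad\Longrightarrow\quad d(x,x')<\epsilon.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:small} assuming Proposition \ref{prop:key}]
Put $\delta_i=2^{-i-2}\delta$ for $i\ge1$. Let $(f_i)$ be a dense sequence in $C(X,[0,1])$ in which every term occurs infinitely often. By Proposition \ref{prop:avg} there are averaging operators $Q_i$ and $\delta_i$-thin functions $\varphi_i$ with $\norm{\varphi_i-Q_if_i}\le1/i$. Let $\Phi_i$ and $A_i$ be given by Proposition \ref{prop:key} with parameters $1/i$ and $\delta_i$. Let $\pi:X\to Y$ be the join of the factors generated by all the $\varphi_i$ and $\Phi_i$. By Lemma \ref{lem:assemble} and \eqref{eq:LW}, some compatible metric $\rho$ satisfies
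$$
\mdim(Y,G)\le\umdim(Y,G,\rho)\le2\sum_i\delta_i=\delta/2.
$$

Let $\nu,\nu'$ be invariant measures with $\pi_*\nu=\pi_*\nu'$. Each $\varphi_i$ factors through $\pi$, so it has the same integral against $\nu$ and $\nu'$. Since $Q_i$ preserves both integrals,
$$
\Big|\int f_i\,d\nu-\int f_i\,d\nu'\Big|\le\frac2i\qquad(i\ge1).
$$
Our choice of $(f_i)$ forces $\nu=\nu'$. So $\pi$ is faithful, and $\mdim(\pi,G)=0$ by Proposition \ref{prop:fibre}.

Finally, $\mu(A_i)\to1$, so $\mu$-almost every $x$ belongs to infinitely many $A_i$. For such $x$, the equality $\pi(x')=\pi(x)$ implies $d(x,x')<1/i$ for infinitely many $i$. Thus $x\in\Inj(\pi)$.
\end{proof}

To prove the proposition, we record the map $\psi$ of Lemma \ref{lem:step} only on those parts of an orbit where its values are mostly vertices of the cube. A thin function serves as the switch.

\begin{proof}[Proof of Proposition \ref{prop:key}]
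Let $r$ be given by Lemma \ref{lem:step} for $\epsilon$, and put $\theta=\min\{1/3,\delta/(12r)\}$. Let $Q$ be given by Proposition \ref{prop:avg} for $\delta/2$ and $\theta$. The formula $\int f\,d\nu=\int Qf\,d\mu$, for $f\in C(X)$, defines a Borel probability measure $\nu$. Applying Lemma \ref{lem:step} to $\nu$ with $\eta=\theta\epsilon$, we get $\psi$ and $f$ with $\int Qf\,d\mu<\theta\epsilon$. By Markov's inequality the open set
$$
A=\{x\in X:Qf(x)<\theta\}
$$
has $\mu(A)>1-\epsilon$. Choose a $(\delta/2)$-thin function $\varphi$ with $\norm{\varphi-Qf}\le\theta$, and define
$$
\lambda=\max\{2\theta-\varphi,0\},\qquad\Phi=(\lambda,\lambda\psi):X\to\R^{1+r}.
$$
The function $\lambda$ is $(\delta/2)$-thin and takes values in $[0,3\theta]\subset[0,1]$. Moreover,
$$
Qf(x)<\theta\ \Longrightarrow\ \lambda(x)>0\ \Longrightarrow\ Qf(x)<3\theta.
$$
If $x\in A$ and $\Phi(x')=\Phi(x)$, then $\lambda(x')=\lambda(x)>0$. Hence $\psi(x')=\psi(x)$ and $d(x,x')<\epsilon$.

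It remains to check that $\Phi$ is $\delta$-thin. By Proposition \ref{prop:avg} (2), for large $n$ and all $x$ the set
$$
E(x)=\{g\in F_n:\lambda(gx)>0,\ f(gx)=1\}
$$
has at most $6\theta|F_n|$ elements. For $g\in F_n\setminus E(x)$ either $\lambda(gx)=0$ or $\psi(gx)\in\{0,1\}^r$. In both cases $(\lambda\psi)(gx)=\lambda(gx)\omega_g$ for some $\omega_g\in\{0,1\}^r$.

Let $0<\tau<1$. Fix a cover of $\lambda_{F_n}(X)$ by $N(\lambda,F_n,\tau)$ sets of diameter at most $\tau$, and a cover of $[0,1]^r$ by at most $(2/\tau)^r$ cubes of side at most $\tau$. Attach to each $x$ the following data:
\begin{itemize}
\item a member of the first cover containing $\lambda_{F_n}(x)$;
\item the set $E(x)$;
\item the vectors $\omega_g$ for $g\in F_n\setminus E(x)$;
\item a cube containing $(\lambda\psi)(gx)$ for each $g\in E(x)$.
\end{itemize}
If $x$ and $x'$ have the same data, then $\norm{\Phi_{F_n}(x)-\Phi_{F_n}(x')}\le\tau$. Therefore
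$$
N(\Phi,F_n,\tau)\le N(\lambda,F_n,\tau)\,2^{(1+r)|F_n|}\,(2/\tau)^{6\theta r|F_n|}.
$$
Since $6\theta r\le\delta/2$, the map $\Phi$ is $\delta$-thin.
\end{proof}

\subsection{Prescribing the mean dimension}
Mean dimension can go down as well as up when a factor is enlarged, and Lemma \ref{lem:mesh} controls limits in one direction only. For this reason we work with factors that cannot be lowered by enlarging them. For $Y\preceq W$, say that $Y$ is \emph{tight in $W$} if $\mdim(U)\ge\mdim(Y)$ whenever $Y\preceq U\preceq W$.

\begin{lem}\label{lem:interp}
Let $Z$ be a factor of a system $W$, and let $\mdim(Z)<t<\mdim(W)$. There is $Y$ with $Z\preceq Y\preceq W$ such that $\mdim(Y)=t$ and $Y$ is tight in $W$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:interp}]
Call a factor map $\pi$ defined on $X$ \emph{$\mu$-admissible} if it is faithful and $\mu(\Inj(\pi))=1$. Two facts follow at once from the definitions. First, if $Z\preceq Y\preceq X$ and $X\to Z$ is $\mu$-admissible, then so is $X\to Y$. Second, if $\pi$ is $\mu$-admissible and $\pi'$ is $\pi_*\mu$-admissible, then $\pi'\circ\pi$ is $\mu$-admissible.

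Put $M=\mdim(X)$ and $Y_M=X$. Choose a strictly increasing sequence $(t_n)_{n\in\Z}$ in $(0,M)$ with infimum $0$ and supremum $M$. Theorem \ref{thm:small} gives a $\mu$-admissible factor of mean dimension less than $t_0$, and Lemma \ref{lem:interp} enlarges it to a factor $Y_{t_0}$ of mean dimension $t_0$. For $n\ge0$, obtain $Y_{t_{n+1}}$ by applying Lemma \ref{lem:interp} between $Y_{t_n}$ and $X$. For $n\le0$, apply Theorem \ref{thm:small} to $Y_{t_n}$, with the image of $\mu$ and $\delta=t_{n-1}$. Then obtain $Y_{t_{n-1}}$ by applying Lemma \ref{lem:interp} between the resulting factor and $Y_{t_n}$. The factors $Y_{t_n}$ are nested and $\mu$-admissible, and $\mdim(Y_{t_n})=t_n$.

Next bisect each interval $[t_n,t_{n+1}]$ repeatedly. When $[a,b]$ is bisected at $s$, use Lemma \ref{lem:interp} to choose $Y_a\preceq Y_s\preceq Y_b$ with $\mdim(Y_s)=s$ and $Y_s$ tight in $Y_b$. This defines a nested family indexed by a countable dense set $\mathcal D\subset(0,M)$. For $t\in(0,M)\setminus\mathcal D$ put
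$$
Y_t=\bigvee_{s\in\mathcal D,\ s<t}Y_s.
$$
The whole family is nested. Lemma \ref{lem:mesh}, applied to $Y_t$, gives $\mdim(Y_t)\le t$.

For the opposite inequality, consider the successive intervals of the bisection that contain $t$. Their left endpoints converge to $t\notin\mathcal D$, so they change infinitely often. At each change, the new left endpoint $s$ is the midpoint of an interval $[a,b]$ with $s<t<b$. Then $Y_s\preceq Y_t\preceq Y_b$, and tightness gives $\mdim(Y_t)\ge s$. Hence $\mdim(Y_t)=t$.

Each $Y_t$ lies above some $Y_{t_n}$, so $\pi_t:X\to Y_t$ is $\mu$-admissible. For $s<t$, the map $Y_t\to Y_s$ is faithful too, because invariant measures on $Y_t$ lift to $X$ and $\pi_s$ is faithful. By Proposition \ref{prop:fibre}, all these maps have zero relative mean dimension.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
For a factor $Y$ of $W$ define
$$
\alpha(Y)=\inf\{\mdim(U):Y\preceq U\preceq W\}.
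$$
The function $\alpha$ is monotone for $\preceq$, and $\alpha(Y)\le\mdim(Y)$. By \eqref{eq:join},
\begin{equation}\label{eq:alpha}
\alpha(Y\vee Y')\le\alpha(Y)+\mdim(Y').
\end{equation}
We claim that if $\mdim(Y)<t$ and $\eta>0$, then there is $Y^+$ with $Y\preceq Y^+\preceq W$ and
$$
t-\eta<\alpha(Y^+)\le\mdim(Y^+)<t.
$$

By Theorem \ref{thm:small}, applied to measures with two atoms, any two distinct points of $W$ are separated by a factor of mean dimension less than $\eta$. The pairs separated by a given factor form an open subset of $W\times W$. As in the proof of \cite[Corollary 1.3]{Shi24}, the Lindel\"of property yields factors $Z_1,Z_2,\dots$ of mean dimension less than $\eta$ whose join is $W$. Put $U_0=Y$ and $U_n=U_{n-1}\vee Z_n$. The meshes of the $U_n$ tend to $0$.

Suppose that $\alpha(U_n)<t$ for all $n$. Then there are factors $U_n'\succeq U_n$ of $W$ with $\mdim(U_n')<t$. Their meshes also tend to $0$, so $\mdim(W)\le t$ by Lemma \ref{lem:mesh}, contrary to assumption. Hence there is a least $n$ with $\alpha(U_n)\ge t$, and $n\ge1$. By \eqref{eq:alpha} we have $t-\eta<\alpha(U_{n-1})<t$. Any $Y^+$ between $U_{n-1}$ and $W$ with $\mdim(Y^+)<t$ now satisfies the claim.

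Starting from $Z$ and using the claim with $\eta=1,1/2,1/3,\dots$, we get $Z\preceq Y_1\preceq Y_2\preceq\cdots\preceq W$ with $\alpha(Y_j)>t-1/j$ and $\mdim(Y_j)<t$. Let $Y$ be their join. Then $\mdim(Y)\le t$ by Lemma \ref{lem:mesh}, and $\alpha(Y)\ge t$ by monotonicity. So $\alpha(Y)=\mdim(Y)=t$, as required.
\end{proof}

\section{Remarks and problems}\label{sec:remark}

For $G=\Z$, two known results show that Theorem \ref{thm:main} is sharp. First, the value $t=0$ cannot be included: by \cite[Theorem 1.5]{T}, if $\mdim(Y)=0$ then $\mdim(\pi,\Z)=\mdim(X)$. Second, the fibres cannot be made small in the metric sense. By the main theorem of \cite{HOST}, for $t<\mdim(X)$ the lower conditional metric mean dimension of $\pi_t$ is at least $\mdim(X)-t$, for every compatible metric on $X$. In particular, $\pi_t$ has infinite topological conditional entropy.

Injectivity almost everywhere can be arranged for countably many measures at once, by taking a convex combination of them. If the mean dimension is to drop, it cannot be arranged for all invariant measures at once. For $G=\Z$ this can also be deduced from \cite{HOST}; here is a direct argument for every $G$.

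\begin{prop}
Let $\pi:X\to Y$ be a factor map such that $\nu(\Inj(\pi))=1$ for every invariant measure $\nu$ on $X$. Then $\mdim(X)\le\mdim(Y)$.
\end{prop}

\begin{proof}
Fix $\epsilon,\eta>0$, a compatible metric $d'$ on $Y$, and a map $\psi:X\to[0,1]^r$ as in Lemma \ref{lem:step} (1), with $r$ depending only on $\epsilon$. The set $B=\{y:\diam\pi^{-1}(y)\ge\epsilon\}$ is closed, and it is null for every invariant measure on $Y$ because such measures lift to $X$. By weak$^*$ compactness, some closed neighbourhood $B'$ of $B$ has measure less than $\eta$ for all invariant measures. Passing to limits of orbit averages, we see that for large $n$ every $y\in Y$ has $|\{g\in F_n:gy\in B'\}|\le\eta|F_n|$.

Choose a continuous $\chi:Y\to[0,1]$ equal to $1$ on $B$ and to $0$ outside $B'$. By compactness there is $\tau>0$ such that $\chi(\pi x)=0$ and $d'(\pi x,\pi x')<\tau$ together imply $d(x,x')<\epsilon$. Put $\Psi=(\chi\circ\pi,(\chi\circ\pi)\psi)$. If $H$ is a continuous $(d'_{F_n},\tau)$-injective map on $Y$, then $(H\circ\pi,\Psi_{F_n})$ is $(d_{F_n},\epsilon)$-injective on $X$. Each $\Psi_{F_n}(x)$ has at most $(r+1)\eta|F_n|$ nonzero coordinates. Thus
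$$
\wdim_\epsilon(X,d_{F_n})\le\wdim_\tau(Y,d'_{F_n})+(r+1)\eta|F_n|
$$
for large $n$. Divide by $|F_n|$, and let $n\to\infty$, then $\eta\to0$, then $\epsilon\to0$.
\end{proof}

Our factors are generated by countably many functions. This is unavoidable for faithful maps, as the trivial action on the Hilbert cube shows. Without faithfulness we do not know whether one function suffices.

\begin{prob}
Does every dynamical system $(X,G)$ admit a continuous $\varphi:X\to[0,1]$ for which $\varphi_G$ has zero relative mean dimension?
\end{prob}

Amenability is used in Lemma \ref{lem:sparse} and in all the arguments involving invariant measures. It is natural to ask whether it is needed for the conclusion.

\begin{prob}
Does Corollary \ref{cor:main} (1) have an analogue for all infinite sofic groups, with the sofic mean dimension of \cite{Li}?
\end{prob}

Finally, our method lowers mean dimension and not entropy. It does not decide whether every system of zero mean dimension is an inverse limit of systems of finite entropy \cite[Conjecture 1.1]{GLT}. That conjecture remains open even for $\Z$; see \cite{GPW} for its current status.

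\begin{thebibliography}{HOST26}

\bibitem[Coo15]{Coo}
M.~Coornaert, \emph{Topological dimension and dynamical systems}, Universitext, Springer, 2015.

\bibitem[Gro99]{G}
M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps. I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[GLT16]{GLT}
Y.~Gutman, E.~Lindenstrauss and M.~Tsukamoto, \emph{Mean dimension of $\Z^k$-actions}, Geom. Funct. Anal. \textbf{26} (2016), 778--817.

\bibitem[GPW26]{GPW}
Y.~Gutman, G.~Pessil and X.~Wang, \emph{Double variational principle for dynamical dimension}, arXiv:2612.03908.

\bibitem[GT20]{GT}
Y.~Gutman and M.~Tsukamoto, \emph{Embedding minimal dynamical systems into Hilbert cubes}, Invent. Math. \textbf{221} (2020), 113--166.

\bibitem[HOST26]{HOST}
Q.~Huo, K.~Ouyang, R.~Shi and M.~Tsukamoto, \emph{Waist inequality and a Hurewicz-type theorem for mean dimension}, arXiv:2611.22390.

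\bibitem[Li13]{Li}
H.~Li, \emph{Sofic mean dimension}, Adv. Math. \textbf{244} (2013), 570--604.

\bibitem[Lin95]{L95}
E.~Lindenstrauss, \emph{Lowering topological entropy}, J. Anal. Math. \textbf{67} (1995), 231--267.

\bibitem[Lin99]{L99}
E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.

\bibitem[LW00]{LW}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem[Shi21]{Shi21}
R.~Shi, \emph{Finite mean dimension and marker property}, arXiv:2102.12197.

\bibitem[Shi24]{Shi24}
R.~Shi, \emph{Lowering mean topological dimension}, arXiv:2411.10749.

\bibitem[SW91]{SW}
M.~Shub and B.~Weiss, \emph{Can one always lower topological entropy?}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 535--546.

\bibitem[Tsu22]{T}
M.~Tsukamoto, \emph{On an analogue of the Hurewicz theorem for mean dimension}, preprint, 2022.

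\bibitem[TTY22]{TTY}
M.~Tsukamoto, M.~Tsutaya and M.~Yoshinaga, \emph{$G$-index, topological dynamics and the marker property}, Israel J. Math. \textbf{251} (2022), 737--764.

\end{thebibliography}

\end{document}
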